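\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\title{Kolmogorov widths of the Sobolev class $W^1_1$ in the uniform norm and the approximate rank of the triangular matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cov}{\operatorname{Cov}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

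\begin{document}
\maketitle

\begin{abstract}
We estimate the Kolmogorov widths in $L_\infty$ of the intersection of Sobolev classes $W^1_1\cap NW^1_\infty$ and of its discrete model, the skew octahedron. The dimension needed for a nontrivial approximation of the latter is the approximate rank of the $N\times N$ triangular matrix, which was known to lie between $\log^2N$ and $\log^3N$. We prove that the lower exponent is not sharp: the approximate rank is at least $(\log N)^{2+1/15-o(1)}$. For compact classes of logarithmically refined smoothness this improves the lower estimate for the $n$-widths by a power of $n$.
\end{abstract}

\section{Introduction}

The Kolmogorov widths of intersections of Sobolev classes were estimated in \cite{gal81, vas24}, and the recent paper \cite{vas26} treats intersections of Besov classes with dominating mixed smoothness. The target spaces in \cite{vas26} have finite exponents. The lower estimates there go back, through the widths of finite-dimensional balls, to Gluskin's comparison with a Euclidean norm \cite{glus}. In this paper we take up the limiting case of the uniform norm and the intersection $W^1_1\cap NW^1_\infty$, which leads to a well-known question about the triangular matrix. We show that in this case the Euclidean estimate is not sharp.

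Let us recall the objects involved.

\begin{Def}
The Kolmogorov $n$-width of a subset ${\cal M}$ of a real normed space $X$ is
$$
d_n({\cal M}, \, X)=\inf_{\dim V\le n}\ \sup_{f\in {\cal M}}\ \inf_{g\in V}\|f-g\|_X,
$$
where $V$ runs over linear subspaces of $X$.
\end{Def}

By $W^1_p$ we denote the class of absolutely continuous functions on $[0, \, 1]$ with $\|f'\|_{L_p}\le 1$. The discrete analogue of $W^1_1$ is the {\it skew octahedron}
$$
Q^N=\{z\in \R^N:\ |z_1-z_2|+\dots+|z_{N-1}-z_N|+|z_N|\le 1\}.
$$
It is the absolutely convex hull of the columns of the {\it triangular matrix} $\Delta_N$, whose entry $(x, \, y)$ equals $1$ for $x\le y$ and $0$ for $x>y$. So $d_n(Q^N, \, l_\infty^N)$ is the entrywise distance from $\Delta_N$ to the matrices of rank at most $n$. The least rank of a matrix that approximates $\Delta_N$ entrywise to within $\varepsilon$ is called the {\it approximate rank} and is denoted by $\rank_\varepsilon\Delta_N$.

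All logarithms are natural. For nonnegative quantities, $f\underset{\delta}{\lesssim}g$ means that $f\le Cg$ with $C$ depending only on $\delta$, and $f\underset{\delta}{\asymp}g$ means that this holds in both directions.

The orders of the widths of Sobolev classes of integer smoothness on an interval are now known. The main step for $q>2$ was made by Kashin \cite{kashin}. The last case was settled by Malykhin \cite{mal25}, who proved that
$$
d_n(W^1_1, \, L_q)\underset{q}{\asymp} n^{-1/2}\log n, \qquad 2<q<\infty.
$$
For $q=\infty$ the embedding is not compact, and one has to limit the resolution, that is, to pass to $W^1_1\cap NW^1_\infty$ or to $Q^N$. Constants approximate both sets with error $1/2$. The question is what dimension is needed to do better. For $0<\varepsilon<1/2$ it is known that
\begin{align}
\label{known}
\log^2N\underset{\varepsilon}{\lesssim}\rank_\varepsilon\Delta_N\underset{\varepsilon}{\lesssim}\log^3N;
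\end{align}
see Alon, Lee, Shraibman and Vempala \cite{alsv} and Kashin, Malykhin and Ryutin \cite{kmr}. To our knowledge, neither exponent in \eqref{known} has been improved since.

The lower estimate in \eqref{known} is a Euclidean one: an approximating matrix has trace norm at least $cN\log N$, whereas a bounded matrix of rank $n$ has trace norm at most $CN\sqrt n$. This argument cannot give more, since the trace norm of $\Delta_N$ itself has order $N\log N$. The method of Hadamard powers, which is nearly sharp for the identity matrix \cite{alon}, has not improved it either. A similar gap between the mean square and the uniform norm was recently closed for classes of mixed smoothness with $p>1$ by Bilyk, Neumayer and Ullrich \cite{bnu}. Their proof uses a Gaussian measure on the class, and it does not address $p=1$.

We now state our results. For $N\ge 16$ put
$$
\Phi(N)=(\log N)^{2+\frac1{15}}(\log\log N)^{-\frac15}.
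$$

\begin{Trm}
\label{main1}
Let $0<\delta\le 1$, $N\ge 16$, and let $A=(A_{x,y})$ be a real $N\times N$ matrix such that
\begin{align}
\label{margin}
|A_{x,y}|\le 1 \text{ for all } x, \, y, \qquad A_{x,y}\ge \delta \text{ for } x<y, \qquad A_{x,y}\le -\delta \text{ for } x>y.
\end{align}
Then $\rank A\underset{\delta}{\gtrsim}\Phi(N)$.
\end{Trm}

\begin{Trm}
\label{main2}
For each $\varepsilon\in(0, \, 1/2)$ there is $c(\varepsilon)>0$ such that, for $N\ge 16$ and $1\le n\le c(\varepsilon)\Phi(N)$,
$$
\varepsilon< d_n(Q^N, \, l_\infty^N)\le \frac12, \qquad \varepsilon< d_n(W^1_1\cap NW^1_\infty, \, L_\infty[0, \, 1])\le \frac12.
$$
In particular, $\rank_\varepsilon\Delta_N\underset{\varepsilon}{\gtrsim}\Phi(N)$.
\end{Trm}

The class $W^1_1$ becomes compact in $L_\infty$ if its smoothness is raised by a power of the logarithm. Let $\T=\R/2\pi\mathbb{Z}$, $\beta>0$,
$$
K_\beta(\xi)=\sum_{k=1}^\infty\frac{\sin k\xi}{k\log^\beta(ek)}, \qquad W^{1,\beta}_1=\Bigl\{\int_\T K_\beta(\cdot-\eta)\varphi(\eta)\, d\eta:\ \|\varphi\|_{L_1(\T)}\le 1\Bigr\}.
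$$
For these classes the exponent in \eqref{known} governs the power rate of decay of the widths. The Euclidean argument gives the lower estimate $n^{-\beta/2}$, and the next theorem shows that this is off by a power of $n$.

\begin{Trm}
\label{main3}
Let $0<\beta<1$, $n\ge 2$. Then
$$
n^{-\frac{15\beta}{31}}(\log n)^{-\frac{3\beta}{31}}\underset{\beta}{\lesssim} d_n(W^{1,\beta}_1, \, L_\infty(\T))\underset{\beta}{\lesssim} n^{-\frac\beta3}.
$$
\end{Trm}

The upper estimate here is standard and is included for comparison. Theorem \ref{main1} also has a geometric form, in terms of the separated sequences from James' characterization of reflexivity.

\begin{Cor}
\label{james}
Let $\delta>0$, $n\ge 2$, and let $z_1, \, \dots, \, z_N$ lie in the unit ball of an $n$-dimensional normed space. Suppose that for each $k<N$ the distance between $\conv\{z_1, \, \dots, \, z_k\}$ and $\conv\{z_{k+1}, \, \dots, \, z_N\}$ is at least $\delta$. Then $\log N\underset{\delta}{\lesssim}n^{15/31}(\log n)^{3/31}$.
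\end{Cor}

\begin{Rem}
We do not determine the order of $\rank_\varepsilon\Delta_N$. The exponent $2$ is ruled out, but the gap between $31/15$ and $3$ remains open. The number $1/15$ has not been optimized, and we do not expect the present method to reach the exponent $3$.
\end{Rem}

The idea of the proof of Theorem \ref{main1} is as follows. Suppose that the rank is a small multiple of $t\log^2N$. We arrange the rows in a tree of height $t$. The averages of a fixed column over the subtrees form a martingale, and the Euclidean argument shows that its increments are at least a large multiple of $1/t$ in mean square. Adding their squares gives nothing. We add the increments themselves, by choosing a branch that depends on the column.

There are two obstacles. The increments might vanish on the columns that have already gained, or they might be strongly skewed in the unfavourable direction. We remove the first by passing to a set of columns that is extremal for the determinant of the matrix of second moments. We remove the second by a bound for the third moments of such sets. Both steps use the fact that every principal submatrix of $A$ again satisfies \eqref{margin}.

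Several ingredients have known prototypes. The choice of an extremal set is a variant of the pinning lemmas of Raghavendra and Tan \cite{rt} and Eldan \cite{eldan}. The stopping argument in Lemma \ref{percep} is Novikoff's proof of convergence of the perceptron \cite{nov}. Gaining a little at each scale is the mechanism of the Riesz product method \cite{teml}.

In \S 2 we prove three lemmas on finite families of vectors. The upper estimate in Theorem \ref{main3} is obtained in \S 3. In \S 4 we prove Theorem \ref{main1} and derive the other lower estimates from it.

\section{Auxiliary assertions}

We write $\langle\cdot, \, \cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm of vectors. For matrices and tensors, $\langle\cdot, \, \cdot\rangle$ and $\|\cdot\|_2$ are the Hilbert--Schmidt product and norm; $\|\cdot\|_1$ is the trace norm of a matrix. The identity matrix is $I$, and $\preceq$ is the usual order on symmetric matrices. If $S$ is a finite non-empty set, then $\nu_S$ is the uniform probability measure on $S$ and $\E_S$ is the mean with respect to $\nu_S$. We omit the index when $S$ is clear.

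Two classical inequalities will be used.

\begin{trma}
\label{hilb}
{\rm (Hilbert, Schur; see \cite[Theorem 294]{hlp}).} The $m\times m$ matrix with entries $1/(j-i)$ for $i\ne j$ and with zero diagonal has operator norm at most $\pi$.
\end{trma}

\begin{trma}
\label{groth}
{\rm (the little Grothendieck theorem; see \cite[\S 5]{pisier}).} Let $S$ be a finite set, and let ${\cal T}$ be a linear operator from $l_\infty(S)$ to a real Hilbert space. Then, for all $\phi_1, \, \dots, \, \phi_m\in l_\infty(S)$,
$$
\sum_{k=1}^m\|{\cal T}\phi_k\|^2\le \frac\pi2\, \|{\cal T}\|^2\max_{y\in S}\sum_{k=1}^m\phi_k(y)^2.
$$
\end{trma}

\begin{Def}
Let $F$ be a real function on the probability measures on a finite set $S_0$, and write $F(S)$ for $F(\nu_S)$. Given $\Lambda>0$, we call a non-empty set $S\subset S_0$ {\it $\Lambda$-regular} for $F$ if
$$
F(S')\ge F(S)-\Lambda\log\frac{\#S}{\#S'} \quad \text{for all non-empty } S'\subset S.
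$$
\end{Def}

\begin{Lem}
\label{reg}
\begin{enumerate}
\item There is a $\Lambda$-regular set $S\subset S_0$ such that
$$
\Lambda\log\frac{\#S_0}{\#S}\le F(S_0)-F(S).
$$
\item If $F$ is concave and $S$ is $\Lambda$-regular, then $F(\mu)\ge F(S)-\Lambda$ for every probability measure $\mu\le 2\nu_S$.
\end{enumerate}
\end{Lem}
\begin{proof}
For assertion 1, take a non-empty $S\subset S_0$ that minimizes $F(S)-\Lambda\log\#S$.

For assertion 2, let $\phi$ be the density of $\mu$ with respect to $\nu_S$. Put $S_r=\{\phi>r\}$ and $p(r)=\nu_S(S_r)$. Then $\mu=\int_0^2p(r)\nu_{S_r}\, dr$ and $\int_0^2p(r)\, dr=1$; the empty sets $S_r$ are omitted. By concavity and regularity,
$$
F(\mu)\ge F(S)-\Lambda\int_0^2p(r)\log\frac1{p(r)}\, dr\ge F(S)-\frac{2\Lambda}e. \qedhere
$$
\end{proof}

The next lemma shows that regularity for the logarithm of the determinant controls third moments.

\begin{Lem}
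\label{third}
Let $(w_y)_{y\in S}$ be a finite family in $\R^n$, let $R$ be a positive definite matrix, and let $W=R+\E ww^T$. Suppose that
\begin{align}
\label{det_cond}
\log\det\Bigl(R+\int ww^Td\mu\Bigr)\ge \log\det W-\Lambda
\end{align}
for every probability measure $\mu\le 2\nu_S$. Put $\hat w_y=W^{-1/2}w_y$ and $\Theta_y=\hat w_y\hat w_y^T-\E\hat w\hat w^T$. Then, for every $m$ and every family $(z_y)_{y\in S}$ in $\R^m$,
$$
\|\E\, \Theta\otimes z\|_2^2\le 13\Lambda\max_{y\in S}|z_y|^2.
$$
\end{Lem}
\begin{proof}
Let $\phi:S\to[-1, \, 1]$. Put $\phi_0=\frac12(\phi-\E\phi)$ and $\Gamma=\E\phi_0\hat w\hat w^T=\frac12\E\phi\Theta$. The probability measures $\mu_\pm=(1\pm\phi_0)\nu_S$ are at most $2\nu_S$, and
$$
R+\int ww^Td\mu_\pm=W^{1/2}(I\pm\Gamma)W^{1/2}.
$$
So both matrices $I\pm\Gamma$ are positive definite. Adding \eqref{det_cond} for $\mu_+$ and $\mu_-$, we get
$$
\|\Gamma\|_2^2\le-\log\det(I-\Gamma^2)\le 2\Lambda.
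$$
Thus the operator $\phi\mapsto\E\phi\Theta$ from $l_\infty(S)$ to the space of matrices with the norm $\|\cdot\|_2$ has norm at most $\sqrt{8\Lambda}$. We apply Theorem \ref{groth} to the coordinates of $z$ and note that $4\pi<13$.
\end{proof}

The third lemma is the Euclidean argument mentioned in \S 1, in the form of a lower estimate for the effective rank of a covariance matrix.

\begin{Lem}
\label{trace}
Let $u_1, \, \dots, \, u_m, \, v_1, \, \dots, \, v_m\in\R^n$ be such that the matrix $(\langle u_i, \, v_j\rangle)$ satisfies \eqref{margin}. Put $\bar u=\E u_i$, $\bar v=\E v_j$, $a_i=u_i-\bar u$, $U=\E a_ia_i^T$. Let $\theta>0$, $\theta\, \E|v_j-\bar v|^2\le 4$, and $D=\tr U(U+\theta I)^{-1}$. Then
$$
\frac{2\delta}\pi(\log m-1)\le 5\sqrt D+2.
$$
\end{Lem}
\begin{proof}
Let $G_{i,j}=\langle u_i, \, v_j\rangle/m$. Then $\|G\|_2\le 1$, and Theorem \ref{hilb} gives
\begin{align}
\label{g_low}
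\pi\|G\|_1\ge\sum_{i\ne j}\frac{G_{i,j}}{j-i}\ge\frac{2\delta}m\sum_{k=1}^{m-1}\frac{m-k}k\ge 2\delta(\log m-1).
\end{align}
Let $\Pi$ be the spectral projection of $U$ for the eigenvalues greater than $\theta$. From the definition of $D$ we see that $\rank\Pi\le 2D$ and $\tr(I-\Pi)U\le 2\theta D$. Put $G'_{i,j}=\langle(I-\Pi)a_i, \, v_j-\bar v\rangle/m$. The trace norm of a product is at most the product of the Hilbert--Schmidt norms, so
$$
\|G'\|_1\le(\tr(I-\Pi)U)^{1/2}(\E|v_j-\bar v|^2)^{1/2}\le\sqrt{8D}.
$$
The entries of $m(G-G')$ are $\langle\Pi a_i, \, v_j-\bar v\rangle+\langle u_i, \, \bar v\rangle+\langle\bar u, \, v_j-\bar v\rangle$. Hence $\rank(G-G')\le 2D+2$. If $P$ is the orthogonal projection onto the range of $G-G'$, then $G=PG+(I-P)G'$. Therefore,
$$
\|G\|_1\le\sqrt{2D+2}\, \|G\|_2+\|G'\|_1\le 5\sqrt D+2.
$$
Together with \eqref{g_low}, this proves the lemma.
\end{proof}

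\section{Proof of the upper estimate}

Put $\omega(k)=\log^{-\beta}(ek)$ for real $k\ge 1$, and $s_j(\xi)=\sum_{k=1}^j k^{-1}\sin k\xi$. There is an absolute constant $C_0$ such that, for $0<\xi<\pi$,
\begin{align}
\label{sj}
0<s_j(\xi)\le\min\{C_0, \, j\xi\}, \qquad \Bigl|s_j(\xi)-\frac{\pi-\xi}2\Bigr|\le\frac\pi{j\xi}
\end{align}
(see \cite[Vol. I, Ch. I, II]{zyg}; the positivity is the Fej\'er--Jackson inequality). Summation by parts gives
\begin{align}
\label{abel}
K_\beta=\sum_{j=1}^\infty(\omega(j)-\omega(j+1))s_j.
\end{align}
This series converges uniformly, so $K_\beta$ is continuous.

\vskip 0.3cm

{\bf The upper estimate in Theorem \ref{main3}.} We use the usual random choice of harmonics. Let $m=\lceil\exp(n^{1/3})\rceil$, $r=\lfloor n/2\rfloor$, and let $K'$ be the sum of the first $m$ terms of \eqref{abel}. Then $\|K_\beta-K'\|_{L_\infty}\le C_0\omega(m)$ and
$$
K'(\xi)=\sum_{k=1}^mc_k\sin k\xi, \qquad 0<c_k\le\frac{\omega(k)}k, \qquad \Sigma:=\sum_{k=1}^mc_k\underset{\beta}{\lesssim}(\log m)^{1-\beta}.
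$$
We choose $k_1, \, \dots, \, k_r$ independently, taking the value $k$ with probability $c_k/\Sigma$, and put $p(\xi)=\frac\Sigma r\sum_{i=1}^r\sin k_i\xi$. By Hoeffding's inequality, for each $\xi$ the probability that $|p(\xi)-K'(\xi)|>\lambda\Sigma$ is at most $2e^{-r\lambda^2/2}$. By Bernstein's inequality, the uniform norm of a trigonometric polynomial of degree $m$ is at most twice the maximum of its modulus over $7m$ equally spaced points. Hence, for some choice of the $k_i$, we have $\|p-K'\|_{L_\infty}\lesssim\Sigma\sqrt{r^{-1}\log m}$. The operator of convolution with $p$ has rank at most $2r\le n$. Therefore,
$$
d_n(W^{1,\beta}_1, \, L_\infty(\T))\le\|K_\beta-p\|_{L_\infty}\underset{\beta}{\lesssim}(\log m)^{-\beta}+n^{-1/2}(\log m)^{3/2-\beta}\underset{\beta}{\lesssim}n^{-\beta/3}.
$$

\section{Proof of the lower estimates}

We first prove Theorem \ref{main1}. Since $\rank A\ge 1$, we may assume that $N$ is sufficiently large in terms of $\delta$.

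\vskip 0.3cm

{\bf The parameters.} Let $L=\log N$, and let $\gamma=\gamma(\delta)\in(0, \, 1)$ be a number to be fixed shortly. We set
$$
t=\lfloor\gamma L^{1/15}(\log L)^{-1/5}\rfloor, \qquad n=\lfloor(\delta/12000)^2\, tL^2\rfloor.
$$
It suffices to show that $\rank A>n$. Assume, on the contrary, that $\rank A\le n$. Put
\begin{gather*}
s=\frac L{3t}, \qquad \theta=\frac tn, \qquad D_0=\Bigl(\frac{\delta s}{20}\Bigr)^2, \qquad \sigma=\sqrt{\theta D_0},\\
\Lambda=\frac{10n\log n}L, \qquad \Lambda_1=\frac8{\theta s}, \qquad \rho^2=\frac{65\Lambda_1}{D_0^2}, \qquad \varkappa=104\Lambda(n+1),\\
M=\Bigl\lfloor\frac{64\rho^2\varkappa}{\sigma^2}\Bigr\rfloor+1, \qquad h_1=3t\log n, \qquad h_*=(M+1)h_1+\log(n+1),\\
{\cal E}=\Lambda(2h_*+1)+1.
\end{gather*}
We have
\begin{align}
\label{tsigma}
t\sigma=\frac\delta{60}\sqrt{tL^2/n}\ge 200.
\end{align}
For large $N$ the following order equalities hold, with constants that depend on $\delta$ but not on $\gamma$:
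\begin{gather*}
n\asymp tL^2, \quad D_0\asymp t^{-2}L^2, \quad \sigma\asymp t^{-1}, \quad \Lambda\asymp tL\log L, \quad \Lambda_1\asymp tL,\\
\rho^2\asymp t^5L^{-3}, \quad \varkappa\asymp t^2L^3\log L, \quad M\asymp t^9\log L, \quad {\cal E}\asymp t^{11}L\log^3L.
\end{gather*}
Consequently,
$$
\frac{{\cal E}}{D_0\sigma^2}\asymp\frac{t^{15}\log^3L}L\le\gamma^{15}, \qquad \frac{n\Lambda_1}{D_0^2\sigma^2}\asymp\frac{t^8}L\to 0 \quad (N\to\infty).
$$
We fix $\gamma$ so small that, for large $N$,
\begin{align}
\label{small}
16\sqrt{\frac{{\cal E}}{D_0}}\le\frac\sigma{16}, \qquad \frac{15\sqrt{n\Lambda_1}}{D_0}\le\frac\sigma{16}, \qquad 1\le{\cal E}\le\frac{D_0}{100}.
\end{align}

\vskip 0.3cm

{\bf The choice of coordinates.} Take a square submatrix of $A$ of order $\rank A$ with the largest modulus of the determinant. By Cramer's rule, every column of $A$ is a combination of the columns that pass through this submatrix, with coefficients in $[-1, \, 1]$. Adding zero coordinates if necessary, we obtain
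$$
A_{x,y}=\langle u_x, \, v_y\rangle, \qquad u_x, \, v_y\in[-1, \, 1]^n.
$$
For a probability measure $\mu$ on $\{1, \, \dots, \, N\}$ put $F(\mu)=\log\det(n^{-4}I+\int vv^Td\mu)$. This function is concave, and its values lie between $-4n\log n$ and $n\log 2$. By Lemma \ref{reg}, there is a $\Lambda$-regular set $Y$ with $\log(N/\#Y)\le 5n\log n/\Lambda=L/2$.

Let $V=n^{-4}I+\E_Yvv^T$. From now on we replace $v_y$ by $V^{-1/2}v_y$ and $u_x$ by $V^{1/2}u_x$; this does not change $A$. We put $R=n^{-4}V^{-1}$ and
$$
W_S=R+\E_Svv^T, \qquad h(S)=\log\frac{\#Y}{\#S}, \qquad \varnothing\ne S\subset Y.
$$
Then $W_Y=I$, and the regularity of $Y$ means that $\log\det W_S\ge-\Lambda h(S)$.

Let ${\cal U}=\conv\{u_1, \, \dots, \, u_N\}$. For $u\in{\cal U}$ we have $|\langle u, \, v_y\rangle|\le 1$ and $\langle Ru, \, u\rangle\le n^{-3}$. Since $|u|^2=\langle Ru, \, u\rangle+\E_Y\langle u, \, v\rangle^2$, we get $|u|^2\le 2$. In the same way,
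\begin{align}
\label{a_bounds}
|\langle a, \, v_y\rangle|\le 2, \qquad \langle Ra, \, a\rangle\le 4n^{-3}, \qquad |a|^2\le 5 \qquad \text{for } a\in{\cal U}-{\cal U}.
\end{align}

The mean of $|v_y|^2$ over $Y$ equals $n-\tr R$. We set
$$
Y_0=\{y\in Y:\ |v_y|^2\le n-\tr R+1\}.
$$
By Markov's inequality, $h(Y_0)\le\log(n+1)$. For non-empty $S\subset Y_0$ we have $\tr W_S\le n+1$. Hence, with $\psi(\lambda)=\lambda-1-\log\lambda\ge 0$,
\begin{align}
\label{entropy}
-\Lambda h(S)\le\log\det W_S\le 1, \qquad \tr\psi(W_S)\le\Lambda h(S)+1.
\end{align}
We will also use the elementary inequalities
\begin{align}
\label{psi}
\frac12-3\psi(\lambda)\le\lambda\le\frac32+2\psi(\lambda) \quad (\lambda>0), \qquad \lambda\le 7\psi(\lambda) \quad (\lambda\ge 2).
\end{align}

\vskip 0.3cm

{\bf Admissible families.} Let $(a_i)_{i\in J}$ be a finite family in ${\cal U}-{\cal U}$ with $\E_Ja_i=0$. We associate with it
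$$
U=\E_Ja_ia_i^T, \quad \tilde a_i=(U+\theta I)^{-1/2}a_i, \quad \tilde U=\E_J\tilde a_i\tilde a_i^T=U(U+\theta I)^{-1}, \quad D=\tr\tilde U.
$$

\begin{Def}
Such a family is {\it admissible} if $D\ge D_0$ and
\begin{align}
\label{adm}
\|\E_J(\tilde a_i\tilde a_i^T-\tilde U)\otimes z_i\|_2^2\le 13\Lambda_1\max_{i\in J}|z_i|^2
\end{align}
for every $m$ and every family $(z_i)_{i\in J}$ in $\R^m$.
\end{Def}

For an admissible family and $y\in Y_0$ we put
\begin{gather*}
f_i(y)=\langle a_i, \, v_y\rangle, \qquad g_i(y)=D^{-1/2}\langle\tilde a_i, \, v_y\rangle, \qquad T=D^{-1}\E_J\, \tilde a_i\otimes\tilde a_i\otimes a_i,\\
m_2(y)=\E_Jg_i(y)^2=D^{-1}\langle\tilde Uv_y, \, v_y\rangle, \qquad m_3(y)=\E_Jg_i(y)^2f_i(y).
\end{gather*}
Taking $z_i=a_i$ in \eqref{adm} and using $\E_Ja_i=0$ and \eqref{a_bounds}, we get
\begin{align}
\label{t_norm}
\|T\|_2\le\rho.
\end{align}
Our aim is to find one set of columns on which $m_2$ and $m_3$ are under control for all admissible families.

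\begin{Lem}
\label{second}
Let $S\subset Y_0$ be non-empty, $h(S)\le h_*$. Then $1/4<\E_Sm_2<2$ for every admissible family.
\end{Lem}
\begin{proof}
We have $D\, \E_Sm_2=\tr\tilde UW_S-\tr\tilde UR$. Since $\tilde U\preceq U/\theta$, it follows from \eqref{a_bounds} that $0\le\tr\tilde UR\le 4n^{-3}/\theta\le 1$. Since $0\preceq\tilde U\preceq I$, it follows from \eqref{entropy} and \eqref{psi} that
$$
\frac D2-3{\cal E}\le\tr\tilde UW_S\le\frac{3D}2+2{\cal E}.
$$
It remains to recall that $1\le{\cal E}\le D/100$.
\end{proof}

\begin{Lem}
\label{cubic}
Let $S\subset Y_0$ be non-empty, $h(S)\le h_*$. Then there are a non-empty set $S'\subset S$ and a tensor $H\in(\R^n)^{\otimes 3}$ such that $\|H\|_2^2\le\varkappa$ and, for every admissible family,
$$
|\E_{S'}m_3-\langle T, \, H\rangle|\le\frac\sigma8.
$$
\end{Lem}
\begin{proof}
We apply assertion 1 of Lemma \ref{reg} to the set $S$ and the concave function $\mu\mapsto\log\det(R+\int vv^Td\mu)$, with $2\Lambda$ in place of $\Lambda$. This gives a $2\Lambda$-regular set $S'\subset S$ such that
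$$
2\Lambda(h(S')-h(S))\le\log\det W_S-\log\det W_{S'}\stackrel{\eqref{entropy}}{\le}1+\Lambda h(S').
$$
Hence $h(S')\le 2h_*+1$, and the matrix $W=W_{S'}$ satisfies $\tr\psi(W)\le{\cal E}$.

Let $P$ be the spectral projection of $W$ for the eigenvalues not exceeding $2$. By \eqref{psi},
\begin{align}
\label{spike}
\tr(I-P)W\le 7{\cal E}.
\end{align}
We set
$$
B=\E_{S'}(Pv)(Pv)^T, \qquad H=\E_{S'}\bigl((Pv)(Pv)^T-B\bigr)\otimes v.
$$
By assertion 2 of Lemma \ref{reg}, the family $(v_y)_{y\in S'}$ satisfies the hypothesis of Lemma \ref{third} with $2\Lambda$ in place of $\Lambda$. In the notation of that lemma,
$$
(Pv_y)(Pv_y)^T-B=PW^{1/2}\Theta_yW^{1/2}P,
$$
and the operator norm of $PW^{1/2}$ is at most $\sqrt2$. Since $|v_y|^2\le n+1$ on $Y_0$, we obtain $\|H\|_2^2\le 4\cdot13\cdot2\Lambda(n+1)=\varkappa$.

Now take an admissible family. We have $\E_{S'}m_3-\langle T, \, H\rangle=\Sigma_1+\Sigma_2$, where
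\begin{gather*}
\Sigma_1=D^{-1}\E_J\E_{S'}\bigl(\langle\tilde a_i, \, v\rangle^2-\langle\tilde a_i, \, Pv\rangle^2\bigr)f_i,\\
\Sigma_2=D^{-1}\E_J\langle B\tilde a_i, \, \tilde a_i\rangle z_i, \qquad z_i=\E_{S'}f_i.
\end{gather*}

In $\Sigma_1$ we factor the difference of squares, use $|f_i|\le 2$ and apply the Cauchy--Schwarz inequality. Note that $\E_{S'}vv^T\preceq W$ and $(I+P)W(I+P)\preceq 8I+(I-P)W$. By \eqref{spike} and \eqref{small},
\begin{align*}
|\Sigma_1|&\le\frac2D\bigl(\tr\tilde U(I-P)W\bigr)^{1/2}\bigl(\tr\tilde U(I+P)W(I+P)\bigr)^{1/2}\\
&\le\frac2D\sqrt{7{\cal E}}\sqrt{8D+7{\cal E}}\le 16\sqrt{\frac{{\cal E}}{D_0}}\le\frac\sigma{16}.
\end{align*}

In $\Sigma_2$ we have $\E_Jz_i=0$ and $|z_i|\le 2$. Also $0\preceq B\preceq 2I$, so $\|B\|_2\le 2\sqrt n$. By \eqref{adm} and \eqref{small},
$$
|\Sigma_2|=\frac1D\bigl|\langle B, \, \E_J(\tilde a_i\tilde a_i^T-\tilde U)z_i\rangle\bigr|\le\frac{2\sqrt n\sqrt{52\Lambda_1}}{D_0}\le\frac\sigma{16}. \qedhere
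$$
\end{proof}

\begin{Lem}
\label{percep}
There are a non-empty set $Z\subset Y_0$ with $h(Z)\le h_*-h_1$ and a tensor $H_*$ such that, for every admissible family,
\begin{align}
\label{conc}
\nu_Z\{y:\ |m_3(y)-\langle T, \, H_*\rangle|>\sigma/4\}\le 2e^{-h_1}.
\end{align}
\end{Lem}
\begin{proof}
We start with $S_0=Y_0$, $H_0=0$. Suppose that \eqref{conc} fails for the pair $(S_j, \, H_j)$. Then there are an admissible family, with the associated objects $T_j$ and $m_{3,j}$, and a sign $\chi_j=\pm1$ such that the set
$$
S_{j+1}=\{y\in S_j:\ \chi_j(m_{3,j}(y)-\langle T_j, \, H_j\rangle)>\sigma/4\}
$$
has $\nu_{S_j}$-measure greater than $e^{-h_1}$. We put $H_{j+1}=H_j+\chi_j\eta T_j$, where $\eta=\sigma/(8\rho^2)$. For $j\le M$ we have $h(S_j)\le\log(n+1)+jh_1\le h_*-h_1$. So it suffices to show that the process cannot make $M$ steps.

If it does, we apply Lemma \ref{cubic} to $S_M$ and obtain $S'$ and $H$. For each $j<M$ we have $S'\subset S_{j+1}$, and hence $\chi_j\langle T_j, \, H-H_j\rangle\ge\sigma/4-\sigma/8=\sigma/8$. By \eqref{t_norm},
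$$
\|H-H_{j+1}\|_2^2\le\|H-H_j\|_2^2-\frac{\eta\sigma}4+\eta^2\rho^2=\|H-H_j\|_2^2-\frac{\sigma^2}{64\rho^2}.
$$
Summing over $j<M$, we get $M\sigma^2/(64\rho^2)\le\|H\|_2^2\le\varkappa$. This contradicts the definition of $M$.
\end{proof}

We fix $Z$ and $H_*$. The essential point of the next assertion is that the sign does not depend on the column.

\begin{Sta}
\label{step}
For every admissible family there is a sign $\chi=\pm1$ such that
$$
\nu_J\{i:\ \chi\langle a_i, \, v_y\rangle\ge\sigma/24\}\ge n^{-2}
$$
for all $y\in Z$ outside a set of $\nu_Z$-measure at most $4e^{-h_1}$.
\end{Sta}
\begin{proof}
We choose $\chi$ so that $\chi\langle T, \, H_*\rangle\ge 0$. By Lemma \ref{second}, each of the sets $\{y\in Z:\ m_2(y)\le 1/4\}$ and $\{y\in Z:\ m_2(y)\ge 2\}$ either is empty or satisfies $h>h_*$. In both cases its $\nu_Z$-measure is less than $e^{-h_1}$. Together with \eqref{conc}, this shows that outside a set of measure at most $4e^{-h_1}$ we have
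$$
1/4<m_2(y)<2, \qquad \chi m_3(y)\ge-\sigma/4.
$$
We fix such a $y$ and omit it from the notation. Since $U(U+\theta I)^{-1/2}\succeq\sqrt\theta\, \tilde U$,
$$
\E_Jg_if_i=D^{-1/2}\langle U(U+\theta I)^{-1/2}v, \, v\rangle\ge\sqrt{\theta D}\, m_2\ge\frac\sigma4.
$$
Consider the nonnegative weights $\pi_i=(1+\chi g_i)^2$. As $\E_Jf_i=\E_Jg_i=0$, we have
$$
\E_J\pi_i=1+m_2\le 3, \qquad \E_J\pi_i\chi f_i=2\E_Jg_if_i+\chi m_3\ge\frac\sigma4.
$$
Hence $\E_J\pi_i(\chi f_i-\sigma/24)\ge\sigma/8$. On the other hand, $|f_i|\le 2$ and
$$
g_i^2\le\frac{|a_i|^2|v|^2}{\theta D}\le\frac{5(n+1)}{\sigma^2},
$$
so $\pi_i\lesssim nt^2$. Therefore the proportion of indices with $\chi f_i\ge\sigma/24$ is $\gtrsim\sigma/(nt^2)\asymp 1/(nt^3)$. For large $N$ this is greater than $n^{-2}$.
\end{proof}

When Proposition \ref{step} is not available, we use a trivial substitute. Let $(a_i)_{i\in J}$ be any family in ${\cal U}-{\cal U}$ with zero mean. By \eqref{a_bounds}, for both signs $\chi$ and all $y$,
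\begin{align}
\label{trivial}
\nu_J\{i:\ \chi\langle a_i, \, v_y\rangle\ge-1/t\}\ge\frac1{2t+1}\ge n^{-2}.
\end{align}

\vskip 0.3cm

{\bf The tree.} Let $b=\lfloor e^s\rfloor$. Then $b^t\le N^{1/3}\le\sqrt N/(n+1)\le\#Y_0$. We take $b^t$ elements of $Y_0$ and list them in increasing order. For $0\le j\le t$ we split this list into consecutive groups of $b^j$ elements, which we call {\it segments of height $j$}. We put $p_0=0$ and $p_j=n^2p_{j-1}+4e^{-h_1}$.

\begin{Lem}
\label{tree}
For each segment $X$ of height $j$ there are vectors $u_X\in\conv\{u_x\}_{x\in X}$, $v_X\in\conv\{v_x\}_{x\in X}$ and integers $k_+, \, k_-\ge 0$, $k_++k_-\le j$, with the following properties.
\begin{enumerate}
\item $|v_X|^2\le n+1-\dfrac{4n}t(j-k_+-k_-)$.
\item For each sign $\chi$, the inequality
\begin{align}
\label{gain}
\max_{x\in X}\chi A_{x,y}\ge\chi\langle u_X, \, v_y\rangle+\frac{k_\chi\sigma}{24}-\frac jt
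\end{align}
holds for all $y\in Z$ outside a set of $\nu_Z$-measure at most $p_j$.
\end{enumerate}
\end{Lem}
\begin{proof}
We argue by induction on $j$. For $j=0$ and $X=\{x\}$ we take $u_X=u_x$, $v_X=v_x$, $k_\pm=0$.

Let $j\ge 1$, and let $X_1, \, \dots, \, X_b$ be the segments of height $j-1$ that make up $X$, in increasing order. The pairs of integers assigned to them take at most $t^2$ values. So there is a set $J_0\subset\{1, \, \dots, \, b\}$, $\#J_0\ge b/t^2$, on which this pair takes a single value $(k'_+, \, k'_-)$.

For a probability measure $\mu$ on $J_0$, let $\Cov_\mu$ be the covariance matrix of the vectors $u_{X_i}$. We put
$$
F_1(\mu)=\log\det(I+\theta^{-1}\Cov_\mu).
$$
The map $\mu\mapsto\Cov_\mu$ is concave for the order $\preceq$, so $F_1$ is concave. Also $0\le F_1\le\theta^{-1}\tr\Cov_\mu\le 2/\theta$. By Lemma \ref{reg}, there is a $\Lambda_1$-regular set $J\subset J_0$ with $\log(\#J_0/\#J)\le 2/(\theta\Lambda_1)=s/4$. For large $N$ this gives $\#J\ge e^{s/2}$. We set
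$$
u_X=\E_Ju_{X_i}, \qquad v_X=\E_Jv_{X_i}, \qquad a_i=u_{X_i}-u_X \quad (i\in J).
$$
Note that
\begin{align}
\label{pyth}
|v_X|^2=\E_J|v_{X_i}|^2-\E_J|v_{X_i}-v_X|^2.
\end{align}

{\bf Case 1.} $\E_J|v_{X_i}-v_X|^2>4n/t$. We put $k_\pm=k'_\pm$. Property 1 follows from \eqref{pyth} and the induction hypothesis.

{\bf Case 2.} $\E_J|v_{X_i}-v_X|^2\le 4n/t=4/\theta$. We check that the family $(a_i)_{i\in J}$ is admissible.

The number $\langle u_{X_i}, \, v_{X_{i'}}\rangle$ is a convex combination of the entries $A_{x,y}$ with $x\in X_i$, $y\in X_{i'}$. So these numbers form a matrix that satisfies \eqref{margin}. Lemma \ref{trace} gives $\frac{2\delta}\pi(\frac s2-1)\le 5\sqrt D+2$, and hence $D\ge D_0$ for large $N$.

Next, let $\mu\le 2\nu_J$ be a probability measure. We have $\int a_ia_i^Td\mu\succeq\Cov_\mu$. By assertion 2 of Lemma \ref{reg},
$$
\log\det\Bigl(\theta I+\int a_ia_i^Td\mu\Bigr)\ge\log\det(\theta I+U)-\Lambda_1.
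$$
Lemma \ref{third}, with the matrix $\theta I$ in place of $R$, now gives \eqref{adm}.

Let $\chi_0$ be the sign from Proposition \ref{step}. We put $k_{\chi_0}=k'_{\chi_0}+1$ and $k_{-\chi_0}=k'_{-\chi_0}$. The number $j-k_+-k_-$ is then the same as for the segments $X_i$, so property 1 follows from \eqref{pyth}.

It remains to check property 2 in both cases. Fix a sign $\chi$. We use Proposition \ref{step} if $k_\chi=k'_\chi+1$, and \eqref{trivial} if $k_\chi=k'_\chi$. Outside a set of columns of measure at most $4e^{-h_1}$, the inequality
\begin{align}
\label{incr}
\chi\langle a_i, \, v_y\rangle\ge\frac{(k_\chi-k'_\chi)\sigma}{24}-\frac1t
\end{align}
holds for a proportion at least $n^{-2}$ of the indices $i\in J$. By the induction hypothesis and Markov's inequality, outside a set of measure at most $n^2p_{j-1}$, inequality \eqref{gain} for $X_i$ fails for a proportion less than $n^{-2}$ of these indices. So, outside a set of measure at most $p_j$, there is $i\in J$ for which both \eqref{incr} and \eqref{gain} for $X_i$ hold. Since $u_{X_i}=u_X+a_i$, they imply \eqref{gain} for $X$.
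\end{proof}

{\bf End of the proof of Theorem \ref{main1}.} We apply Lemma \ref{tree} to the segment $X$ of height $t$. Since $|v_X|^2\ge 0$, property 1 gives $k_++k_-\ge t/2$. Further, $p_t\le 8n^{2t-2}e^{-h_1}=8n^{-t-2}<1/2$. Hence there is $y\in Z$ for which \eqref{gain} holds with both signs. Adding these two inequalities, we get
$$
2\ge\max_{x\in X}A_{x,y}-\min_{x\in X}A_{x,y}\ge\frac{t\sigma}{48}-2.
$$
Thus $t\sigma\le 192$, which contradicts \eqref{tsigma}. Theorem \ref{main1} is proved.

\vskip 0.3cm

In the next two proofs, the value of an element of $L_\infty$ at a point means the value of a fixed norm one linear extension of the evaluation functional from the continuous functions to $L_\infty$.

\vskip 0.3cm

{\bf Proof of Theorem \ref{main2}.} The upper estimates are given by the subspace of constants. Let $\varepsilon'=\frac12(\varepsilon+\frac12)$, and suppose that one of the two widths is at most $\varepsilon$. We claim that some matrix $A'$ of rank at most $n$ approximates $\Delta_N$ entrywise to within $\varepsilon'$.

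For $Q^N$ this is clear. For the class $W^1_1\cap NW^1_\infty$, consider the continuous functions $\varphi_y$, $1\le y\le N$, that equal $1$ on $[0, \, \frac{y-1}N]$, equal $0$ on $[\frac yN, \, 1]$ and are linear in between. They belong to the class, and the values $\varphi_y(\frac{x-1}N)$ form the matrix $\Delta_N$. The values at the same points of their approximations from a subspace of dimension at most $n$ form the required matrix $A'$.

The matrix with entries $A'_{x,y}-\frac12$ satisfies \eqref{margin} with $\delta=\frac12-\varepsilon'$, and its rank is at most $n+1\le 2n$. By Theorem \ref{main1}, $n\underset{\varepsilon}{\gtrsim}\Phi(N)$. This is impossible if $c(\varepsilon)$ is small enough.

\vskip 0.3cm

{\bf The lower estimate in Theorem \ref{main3}.} Let $N\ge 16$ and $N^{-2}\le\xi\le N^{-1}$. By \eqref{sj}, all $s_j(\xi)$ lie in $(0, \, C_0]$; moreover, $s_j(\xi)\le N^{-1/2}$ for $j\le\sqrt N$ and $s_j(\xi)\ge 1$ for $j\ge N^3$. So \eqref{abel} gives
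\begin{align}
\label{kernel}
\omega(N^3)\le K_\beta(\xi)\le N^{-1/2}+C_0\omega(\sqrt N)\underset{\beta}{\lesssim}\omega(N^3).
\end{align}
Put $\xi_x=x/N^2$ for $1\le x\le N$. The translates $K_\beta(\cdot-\xi_x)$ lie in the uniform closure of $W^{1,\beta}_1$. Suppose that
$$
d_n(W^{1,\beta}_1, \, L_\infty(\T))<\tfrac12\, \omega(N^3).
$$
Then there is a matrix of rank at most $n$ whose entries differ from $K_\beta(\xi_y-\xi_x)$ by at most $\frac12\omega(N^3)$. The function $K_\beta$ is odd. So, by \eqref{kernel}, a positive multiple of this matrix satisfies \eqref{margin} with $\delta=\delta(\beta)>0$. By Theorem \ref{main1}, $n\underset{\beta}{\gtrsim}\Phi(N)$.

This inequality fails for $N=\lceil\exp(Cn^{15/31}(\log n)^{3/31})\rceil$ if $C=C(\beta)$ is large enough. For this $N$ we therefore have
$$
d_n(W^{1,\beta}_1, \, L_\infty(\T))\ge\tfrac12\, \omega(N^3)\underset{\beta}{\asymp}n^{-\frac{15\beta}{31}}(\log n)^{-\frac{3\beta}{31}}.
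$$

\vskip 0.3cm

{\bf Proof of Corollary \ref{james}.} We may assume that $N\ge 17$; note that $\delta\le 2$. By the separation theorem, for each $k<N$ there are a functional $\ell_k$ of norm one and a number $c_k\in[-1, \, 1]$ such that $\ell_k(z_i)-c_k\ge\delta/2$ for $i\le k$ and $\ell_k(z_i)-c_k\le-\delta/2$ for $i>k$. The matrix with entries $\frac12(\ell_k(z_i)-c_k)$, $1\le i, \, k<N$, has rank at most $n+1$ and satisfies \eqref{margin} with $\delta/4$ in place of $\delta$. By Theorem \ref{main1}, $\Phi(N-1)\underset{\delta}{\lesssim}n$, which gives the required estimate.

\end{document}
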